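\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}^n_{+}}
\newcommand{\Rb}{\mathbb{R}^{n-1}}
\newcommand{\Cw}{\dot{\mathscr{C}}^{\omega}}
\newcommand{\Ew}[1]{\mathscr{E}^{\omega,#1}}
\newcommand{\nn}[2]{\|#1\|_{**}^{(\omega,#2)}}

\begin{document}

\title[The H\"older and Morrey-Campanato Dirichlet problems]{A short proof of well-posedness for the generalized H\"older and Morrey-Campanato Dirichlet problems in the upper-half space}
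\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 35J57, 35B53, 35C15. Secondary: 42B35.}

\keywords{Elliptic system, Dirichlet problem, generalized H\"older space, generalized Morrey-Campanato space, Caccioppoli inequality, Liouville theorem}

\begin{abstract}
Mar\'in, Martell, and Mitrea showed that the Dirichlet problem for a constant coefficient strongly elliptic system in $\Rp$ is well-posed for data in generalized H\"older and Morrey-Campanato spaces, and that these two spaces coincide. We give an elementary proof of their theorem in its full generality. Existence comes from one dyadic sum, while uniqueness and all interior estimates come from Caccioppoli's inequality. No Carleson measure estimate, John-Nirenberg inequality, Green function, or boundary regularity theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

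The purpose of this note is to give a short proof of the main result of J.J.~Mar\'in, J.M.~Martell, and M.~Mitrea in \cite{MMM}, which concerns two Dirichlet problems for elliptic systems in the upper-half space. We begin with the notation needed to state it.

Let $n\geq2$ and $M\geq1$. Points of $\Rp$ are written $x=(x',t)$ with $x'\in\Rb$ and $t>0$, and $\partial\Rp$ is identified with $\Rb$. Summing over repeated indices, consider the system $L=A_{jk}\partial_j\partial_k$ in $\R^n$, where the constant matrices $A_{jk}\in\C^{M\times M}$ satisfy the Legendre-Hadamard condition
\begin{equation}\label{LH}
\Re\langle A_{jk}\xi_j\xi_k\zeta,\zeta\rangle\geq\kappa_0|\xi|^2|\zeta|^2,
\qquad\forall\,\xi\in\R^n,\ \forall\,\zeta\in\C^M,
\end{equation}
for some $\kappa_0>0$. In particular, $A_{nn}$ is invertible. A \texttt{null-solution} is a function $u\in\mathscr{C}^\infty(\Rp,\C^M)$ with $Lu=0$ in $\Rp$.

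The \texttt{Poisson kernel} of $L$ is the smooth function $P^L:\Rb\to\C^{M\times M}$ for which $K(x',t):=P^L_t(x'):=t^{1-n}P^L(x'/t)$ satisfies
\begin{equation}\label{kernel}
|K(x)|\leq\frac{Ct}{|x|^n},\qquad\int_{\Rb}K(x',t)\,dx'=I_{M\times M},\qquad LK=0\ \text{ in }\Rp,
\end{equation}
with $L$ acting on columns. Its existence goes back to Agmon, Douglis, and Nirenberg \cite{ADN}, and its uniqueness to \cite{Kothe}; see \cite[Theorem~1]{Survey} for this formulation. We use nothing about $P^L$ beyond \eqref{kernel}.

\begin{definition}
A \texttt{growth function} is a non-decreasing $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0^+)=0$. For $E\subset\R^n$ and $p\in[1,\infty)$, the spaces $\Cw(E)$ and $\Ew{p}=\Ew{p}(\Rb)$ consist, respectively, of the $\C^M$-valued functions $u$ on $E$ and the locally integrable $\C^M$-valued functions $f$ on $\Rb$ for which
\[
[u]_{\Cw(E)}:=\sup_{\substack{x,y\in E\\x\neq y}}\frac{|u(x)-u(y)|}{\omega(|x-y|)},
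\qquad
\|f\|_{\Ew{p}}:=\sup_Q\frac{1}{\omega(\ell(Q))}\Big(\fint_Q|f-f_Q|^p\Big)^{1/p}
\]
are finite. Here $Q$ runs over the cubes in $\Rb$ with sides parallel to the axes, $\ell(Q)$ is the side-length, and $f_Q:=\fint_Qf$.
\end{definition}

For $u\in\mathscr{C}^1(\Rp,\C^M)$ and $q\in(0,\infty)$, put
\begin{align*}
S_Qu(x')&:=\Big(\int_0^{\ell(Q)}|\nabla u(x',t)|^2\,t\,dt\Big)^{1/2},
&\nn{u}{q}&:=\sup_Q\frac{\big(\fint_Q(S_Qu)^q\big)^{1/q}}{\omega(\ell(Q))},
\\[4pt]
\nn{u}{\exp}&:=\sup_Q\frac{\|S_Qu\|_{\exp L,Q}}{\omega(\ell(Q))},
&\nn{u}{\infty}&:=\sup_{(x',t)\in\Rp}\frac{t\,|\nabla u(x',t)|}{\omega(t)},
\end{align*}
where $\|g\|_{\exp L,Q}:=\inf\{\lambda>0:\fint_Q(e^{|g|/\lambda}-1)\leq1\}$. The following is \cite[Theorem~1.4]{MMM}.

\begin{theorem}\label{main}
Let $L$ satisfy \eqref{LH}, let $p\in[1,\infty)$ and $q\in(0,\infty]$, and let $\omega$ be a growth function such that, for some $C_0\geq1$,
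\begin{equation}\label{omega}
\int_0^t\omega(s)\frac{ds}{s}+t\int_t^\infty\omega(s)\frac{ds}{s^2}\leq C_0\,\omega(t),\qquad\forall\,t>0.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] For each $f\in\Cw(\Rb)$ there is exactly one null-solution $u$ with $[u]_{\Cw(\Rp)}<\infty$ whose unrestricted limit at every $x'\in\Rb$ is $f(x')$. It is given by
\begin{equation}\label{PI}
u(x',t)=(P^L_t\ast f)(x'),\qquad(x',t)\in\Rp.
\end{equation}
Moreover, $u\in\Cw(\overline{\Rp})$, $u|_{\partial\Rp}=f$, and $[u]_{\Cw(\Rp)}\approx[f]_{\Cw(\Rb)}$.

\item[(b)] For each $f\in\Ew{p}$ there is exactly one null-solution $u$ with $\nn{u}{q}<\infty$ whose nontangential limit is $f$ a.e.\ on $\Rb$. It is given by \eqref{PI}. Moreover, $u\in\Cw(\overline{\Rp})$, $u|_{\partial\Rp}=f$ a.e., and $\nn{u}{q}\approx\|f\|_{\Ew{p}}$. The same is true with $\nn{\cdot}{\exp}$ in place of $\nn{\cdot}{q}$.

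\item[(c)] $\Cw(\Rb)=\Ew{p}$ with equivalent seminorms, each $f\in\Ew{p}$ being equal a.e.\ to a unique $\widetilde f\in\Cw(\Rb)$. For data identified in this way, the problems in {\rm(a)} and {\rm(b)} have the same solution.
\end{enumerate}
The implicit constants depend only on $n$, $L$, $C_0$ and, where they occur, $p$ and $q$.
\end{theorem}

Some comments on earlier work are in order. For $\omega(t)=t^\alpha$, the two Dirichlet problems were solved by Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea \cite{BMO}, and (c) is the theorem of Campanato \cite{Cam} and Meyers \cite{Mey}. Mean oscillation spaces with general growth functions, and the continuity of their elements under a Dini condition, go back to Spanne \cite{Spa}.

In \cite{MMM}, existence in (b) is obtained from an $L^2$ Carleson measure estimate of \cite{BMO}, which is upgraded to other exponents through conical square functions and a John-Nirenberg type lemma. Uniqueness rests on a gradient estimate up to the boundary \cite[Corollary~2.4]{MMS}. To apply it, the solution is shifted vertically and compared with a Poisson integral, whose local energy is controlled with a second growth function. Interior estimates are quoted from \cite[Theorem~11.9]{Mit}. Uniqueness theorems in other classes, including solutions of sublinear growth, are surveyed in \cite{Survey}. The recent approach in \cite{DMMM} goes through the Green function and the Agmon-Douglis-Nirenberg estimates near the boundary.

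Our proof rests on two observations. First, under \eqref{omega} it is enough to bound $t|\nabla u|/\omega(t)$ pointwise, and the sum that does so also identifies the boundary values. This handles all $p$, $q$, and $\exp$ together. Second, uniqueness needs no boundary regularity theory. Once a solution with zero boundary values is mollified \emph{in the tangential variables only}, the equation itself makes it locally Lipschitz up to the boundary. Iterating Caccioppoli's inequality then shows that it depends only on $t$. The same inequality gives the interior estimates.

The tools are classical, and the contribution here is that they suffice. Lemma~\ref{tail} is the dyadic argument of Fefferman and Stein \cite{FS}, and its use for the gradient of \eqref{PI} parallels \cite[Proposition~3.1]{BMO}. The comparisons in Proposition~\ref{norms} follow the elementary parts of \cite[Proposition~3.4]{MMM}. Tangential differentiation is Nirenberg's method \cite{Nir}, and iterating Caccioppoli's inequality is a standard route to interior estimates and Liouville theorems \cite[Chapter~III]{Gia}. Reducing a half-space Liouville theorem to one variable is also familiar; see \cite[Section~6]{GR} for a recent instance, based there on boundary H\"older estimates. We stress that the square function machinery of \cite{MMM} also yields a variant of (b) under assumptions weaker than \eqref{omega} (Theorem~6.2 there), which is not addressed here.

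The note is organized as follows. Section~\ref{S2} contains the real-variable facts and Section~\ref{S3} the estimates for null-solutions. Existence and uniqueness are treated in Sections~\ref{S4} and~\ref{S5}, and are combined in Section~\ref{S6}. Appendix~\ref{App} recalls a construction of $P^L$, and may be skipped by a reader who takes \eqref{kernel} as known, as is done in \cite{MMM}.

\section{Growth Functions and Mean Oscillations}\label{S2}

From now on $L$ satisfies \eqref{LH} and $\omega$ is a growth function satisfying \eqref{omega}. For $x=(x',t)\in\Rp$, we write $B_x:=B(x,t/2)$ and let $Q_x\subset\Rb$ be the cube with center $x'$ and side-length $t$.

\begin{lemma}\label{basic}
The following properties hold.
\begin{enumerate}
\item[(a)] $\omega(t)/t\leq C_0\,\omega(s)/s$ for $0<s\leq t$, and $\omega(t)/t\to0$ as $t\to\infty$.
\item[(b)] $\|f\|_{\Ew{1}}\leq\|f\|_{\Ew{p}}\leq C[f]_{\Cw(\Rb)}$.
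\item[(c)] Each $u\in\Cw(\Rp)$ extends to a function in $\Cw(\overline{\Rp})$ with the same seminorm.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\omega(t)/t\leq\int_t^\infty\omega(r)r^{-2}\,dr$ and \eqref{omega}. For (b), use H\"older's inequality, the bound $|f-f_Q|\leq[f]_{\Cw(\Rb)}\,\omega(\sqrt n\,\ell(Q))$ on $Q$, and (a). In (c), $u$ is uniformly continuous, so it extends continuously. For distinct $x,y\in\overline{\Rp}$, let $\varepsilon\to0^+$ in $|u(x+\varepsilon e_n)-u(y+\varepsilon e_n)|\leq[u]_{\Cw(\Rp)}\,\omega(|x-y|)$.
\end{proof}

\begin{lemma}\label{tail}
For $f\in\Ew{1}$ and $x=(x',t)\in\Rp$,
\[
t\int_{\Rb}\frac{|f(z')-f_{Q_x}|}{|x-(z',0)|^n}\,dz'\leq C\,\omega(t)\,\|f\|_{\Ew{1}}.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_{\Ew{1}}\leq1$ and let $Q_k:=2^kQ_x$ be the concentric dilates of $Q_x$. Since $|f_{Q_j}-f_{Q_{j-1}}|\leq2^{n-1}\omega(2^jt)$, we have $\fint_{Q_k}|f-f_{Q_0}|\leq2^n\sum_{j=0}^k\omega(2^jt)$. Split $\Rb$ into $Q_0$ and the sets $Q_k\setminus Q_{k-1}$, $k\geq1$. On the $k$-th piece $|x-(z',0)|\geq2^{k-2}t$, so the left-hand side is at most a constant times
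\[
\sum_{k=0}^\infty2^{-k}\sum_{j=0}^k\omega(2^jt)=2\sum_{j=0}^\infty2^{-j}\omega(2^jt)\leq4t\int_t^\infty\omega(s)\frac{ds}{s^2}\leq4C_0\,\omega(t).\qedhere
\]
\end{proof}

\section{Estimates for Null-Solutions}\label{S3}

Fix $\eta_0\in\mathscr{C}^\infty_c(B(0,1))$ with $0\leq\eta_0\leq1$ and $\eta_0=1$ on $B(0,1/2)$. The cutoff function of a ball $B(z,R)\subset\R^n$ is $\eta:=\eta_0((\cdot-z)/R)$. We write $\|\cdot\|_2$ for the norm of $L^2(\R^n)$. Here is Caccioppoli's inequality, in a form that covers both interior and boundary balls.

\begin{lemma}\label{cacc}
Let $v$ be a null-solution whose extension by zero to $\R^n$ is Lipschitz in a ball $B$ with radius $R$ and cutoff function $\eta$. Then, for each integer $m\geq1$,
\[
\|\eta^{m+1}\nabla v\|_2\leq\frac{C(L,n,m)}{R}\,\|\eta^mv\|_2.
\]
\end{lemma}

\begin{proof}
Let $\psi:=\eta^{m+1}$ and $w:=\psi v$. The function $\psi^2v$ is Lipschitz, is compactly supported in $B$, and vanishes for $t\leq0$. Hence it lies in $W^{1,2}_0(B\cap\Rp)$, and we may test $Lv=0$ against it:
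\[
0=\int\langle A_{jk}\partial_kv,\partial_j(\psi^2v)\rangle
=\int\langle A_{jk}(\partial_kw-v\,\partial_k\psi),\,\partial_jw+v\,\partial_j\psi\rangle.
\]
By Plancherel's theorem and \eqref{LH}, $\Re\int\langle A_{jk}\partial_kw,\partial_jw\rangle\geq\kappa_0\|\nabla w\|_2^2$. Thus $a:=\|\nabla w\|_2$ and $b:=\big\||v||\nabla\psi|\big\|_2$ satisfy $\kappa_0a^2\leq C(ab+b^2)$, so that $a\leq Cb$. Finally, $\|\psi\nabla v\|_2\leq a+b\leq Cb$ and $|\nabla\psi|\leq CR^{-1}\eta^m$.
\end{proof}

\begin{lemma}\label{interior}
If $v$ is a null-solution, $q\in(0,2]$, and $x=(x',t)\in\Rp$, then
\[
|v(x)|+t\,|\nabla v(x)|\leq C(L,n,q)\Big(\fint_{B_x}|v|^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
After a dilation we may assume that $B_x$ has radius $1$. Let $\eta$ be its cutoff function, let $N:=n+1$, and fix an integer $m\geq1$ with $2m\geq(m+N)(2-q)$. Applying Lemma~\ref{cacc} to $v$ and its derivatives gives $\|\eta^{m+k}\nabla^kv\|_2\leq C\|\eta^mv\|_2$ for $0\leq k\leq N$. By Sobolev's embedding and Leibniz's rule,
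\[
X:=\|\eta^{m+N}v\|_{W^{1,\infty}(\R^n)}\leq C\|\eta^{m+N}v\|_{W^{N,2}(\R^n)}\leq C\|\eta^mv\|_2.
\]
The choice of $m$ gives $\eta^{2m}|v|^2\leq(\eta^{m+N}|v|)^{2-q}|v|^q$ in $B_x$, whence $X^2\leq CX^{2-q}\int_{B_x}|v|^q$. Since $X<\infty$ and $\eta=1$ near $x$, the lemma follows.
\end{proof}

\begin{proposition}\label{norms}
For every null-solution $u$ and every $q\in(0,\infty)$,
\[
[u]_{\Cw(\Rp)}\approx\nn{u}{\infty}\approx\nn{u}{q}\approx\nn{u}{\exp}.
\]
\end{proposition}

\begin{proof}
Write $G:=\nn{u}{\infty}$. Lemma~\ref{interior}, applied to $u-u(x)$, gives $G\leq C[u]_{\Cw(\Rp)}$. Conversely, let $x,y\in\Rp$ and $r:=|x-y|>0$. By Lemma~\ref{basic}(a), $|\nabla u|\leq C_0G\,\omega(s)/s$ at all points of height at least $s$. Integrating along the polygonal path with vertices $x$, $x+re_n$, $y+re_n$, $y$, we get
\[
|u(x)-u(y)|\leq C_0G\Big(2\int_0^r\omega(s)\frac{ds}{s}+\omega(r)\Big)\leq3C_0^2\,G\,\omega(r).
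\]
This proves the first equivalence.

Next, at every point of a cube $Q$,
\[
(S_Qu)^2\leq G^2\int_0^{\ell(Q)}\omega(t)^2\frac{dt}{t}\leq C_0\,G^2\,\omega(\ell(Q))^2.
\]
Since $\fint_Q|g|\leq\|g\|_{\exp L,Q}\leq\sup_Q|g|/\log2$, it follows that
\[
\nn{u}{q}\leq CG\qquad\text{and}\qquad\nn{u}{1}\leq\nn{u}{\exp}\leq CG.
\]
It remains to show that $G\leq C\nn{u}{q}$, and by H\"older's inequality we may assume $q\leq2$. Given $x=(x',t)$, let $Q:=2Q_x$, so that $B_x\subset Q\times(t/2,2t)$. Lemma~\ref{interior} for the derivatives of $u$, followed by H\"older's inequality in $s$, yields
\[
|t\nabla u(x)|^q\leq C\fint_Q\fint_{t/2}^{2t}|t\nabla u(y',s)|^q\,ds\,dy'
\leq C\fint_Q(S_Qu)^q\leq C\big(\omega(2t)\nn{u}{q}\big)^q.
\]
As $\omega(2t)\leq2C_0\,\omega(t)$, the proof is complete.
\end{proof}

\section{Existence of Solutions}\label{S4}

\begin{proposition}\label{exist}
If $f\in\Ew{1}$, then \eqref{PI} defines a null-solution $u$, and
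\begin{equation}\label{key}
|u(x)-f_{Q_x}|+t\,|\nabla u(x)|\leq C\,\omega(t)\,\|f\|_{\Ew{1}},\qquad\forall\,x=(x',t)\in\Rp.
\end{equation}
Moreover, $u\in\Cw(\overline{\Rp})$ and $u|_{\partial\Rp}=f$ a.e.\ on $\Rb$.
\end{proposition}

\begin{proof}
For $y=(y',s)\in B_x$ we have $s\approx t$ and $|y|\approx|x|$. So \eqref{kernel}, Lemma~\ref{interior}, and induction give
\[
|\nabla^kK(x)|\leq C_k\,t^{1-k}|x|^{-n},\qquad k\geq0.
\]
By Lemma~\ref{tail}, $(1+|z'|)^{-n}f(z')$ is integrable. Hence the integral in \eqref{PI} converges absolutely and may be differentiated under the integral sign any number of times, so $u$ is a null-solution. For each $c\in\C^M$, \eqref{kernel} gives
\[
u(x)-c=\int_{\Rb}K(x'-z',t)\,(f(z')-c)\,dz',
\]
and therefore
\[
|u(x)-c|+t\,|\nabla u(x)|\leq Ct\int_{\Rb}\frac{|f(z')-c|}{|x-(z',0)|^n}\,dz'.
\]
Taking $c:=f_{Q_x}$ and using Lemma~\ref{tail} proves \eqref{key}. Now Proposition~\ref{norms} and Lemma~\ref{basic}(c) show that $u\in\Cw(\overline{\Rp})$. Letting $t\to0^+$ in \eqref{key}, we obtain $u(x',0)=f(x')$ at every Lebesgue point $x'$ of $f$.
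\end{proof}

\section{A Liouville-Type Result}\label{S5}

\begin{proposition}\label{liouville}
If a null-solution $u$ satisfies $|u(x',t)|\leq C\,\omega(t)$ in $\Rp$, then $u\equiv0$.
\end{proposition}

\begin{proof}
For a scalar $\varphi\in\mathscr{C}^\infty_c(\Rb)$, set $v_\varphi(\cdot,t):=\varphi\ast u(\cdot,t)$. This is a null-solution, and
\begin{equation}\label{moll}
|v_\varphi(x',t)|\leq C_\varphi\,\omega(t),\qquad\partial_jv_\varphi=v_{\partial_j\varphi}\quad\text{for }j<n.
\end{equation}
It suffices to prove that $v:=v_\varphi$ vanishes for every $\varphi$.

Write the equation $Lv=0$ as
\begin{equation}\label{ode}
\partial_t\Big(A_{nn}\partial_tv+\sum_{j<n}(A_{jn}+A_{nj})\partial_jv\Big)=-\sum_{j,k<n}A_{jk}\partial_j\partial_kv.
\end{equation}
By \eqref{moll}, both sums are bounded on bounded subsets of $\Rp$. Also, $\partial_tv(\cdot,1)$ is continuous. Integrating \eqref{ode} from height $1$ to height $t$ and inverting $A_{nn}$, we see that $\partial_tv$, and hence $\nabla v$, is bounded on bounded subsets of $\Rp$. Since $v\to0$ as $t\to0^+$, the extension of $v$ by zero is Lipschitz in every ball. As $\varphi$ was arbitrary, the same is true of all tangential derivatives of $v$.

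Fix $j<n$ and let $\eta$ be the cutoff function of $B(0,R)$. Applying Lemma~\ref{cacc} in turn to $\partial_j^{n-1}v,\dots,\partial_jv,v$ gives
\[
\|\partial_j^nv\|_{L^2(B(0,R/2)\cap\Rp)}\leq\|\eta^{n+1}\partial_j^nv\|_2\leq CR^{-n}\|\eta v\|_2\leq C_\varphi R^{-n/2}\,\omega(R).
\]
Since $n\geq2$, the right-hand side tends to $0$ as $R\to\infty$, by Lemma~\ref{basic}(a). Thus $\partial_j^nv\equiv0$. On each line parallel to $e_j$, the function $v$ is then a bounded polynomial, hence a constant. So $v$ depends only on $t$, and \eqref{ode} gives $v=a+bt$ with $a,b\in\C^M$. By \eqref{moll}, $\omega(0^+)=0$ forces $a=0$, and $\omega(t)/t\to0$ at infinity forces $b=0$.
\end{proof}

\section{Well-Posedness}\label{S6}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\|\cdot\|_{**}$ denote either $\nn{\cdot}{q}$ or $\nn{\cdot}{\exp}$. Given $f\in\Ew{p}\subset\Ew{1}$, define $u$ by \eqref{PI}. By Proposition~\ref{exist}, $u$ is a null-solution in $\Cw(\overline{\Rp})$, and $\widetilde f:=u|_{\partial\Rp}$ equals $f$ a.e. Lemma~\ref{basic}(b),(c), Proposition~\ref{norms}, and \eqref{key} give
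\begin{equation}\label{chain}
\|f\|_{\Ew{p}}\lesssim[\widetilde f\,]_{\Cw(\Rb)}\leq[u]_{\Cw(\Rp)}\approx\|u\|_{**}\approx\nn{u}{\infty}\lesssim\|f\|_{\Ew{1}}\leq\|f\|_{\Ew{p}},
\end{equation}
so all these quantities are comparable.

Since $u$ is continuous up to the boundary, its unrestricted and nontangential limits equal $\widetilde f$ everywhere. This proves existence and the estimates in (b). Continuous functions that agree a.e.\ are equal, so \eqref{chain} and Lemma~\ref{basic}(b) also prove the equality of spaces in (c). If $f\in\Cw(\Rb)$, then $f\in\Ew{1}$ and $\widetilde f=f$ everywhere. Thus \eqref{chain}, with $p=1$ and $q=\infty$, gives existence and the estimates in (a).

Finally, let $u_1$ be any solution of the problem in (a) or in (b) with datum $f$. By Proposition~\ref{norms} and Lemma~\ref{basic}(c), $u_1\in\Cw(\overline{\Rp})$. Its boundary values agree with $f$ a.e., hence with $\widetilde f$ everywhere. Consequently,
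\[
|(u_1-u)(x',t)|\leq[u_1-u]_{\Cw(\overline{\Rp})}\,\omega(t),
\]
and $u_1=u$ by Proposition~\ref{liouville}. This proves uniqueness in (a) and (b), as well as the last assertion in (c).
\end{proof}

\appendix

\section{Construction of the Poisson Kernel}\label{App}

For completeness we verify that a kernel satisfying \eqref{kernel} exists, by the classical Fourier method (cf.\ \cite{ADN}). For $\xi\in\Rb\setminus\{0\}$ and $\tau\in\C$, let $\Lambda(\xi,\tau):=A_{jk}\theta_j\theta_k$, where $\theta:=(\xi,\tau)$. For real $\tau$, this matrix has positive definite real part by \eqref{LH}. That property implies invertibility, and it passes to inverses and to integrals. Also, $\Lambda(\xi,\tau)^{-1}=O(|\tau|^{-2})$ as $|\tau|\to\infty$ in $\C$. Hence, for $t\geq0$, we may define
\[
E(\xi,t):=\int_{\R}e^{it\tau}\Lambda(\xi,\tau)^{-1}\,d\tau,\qquad\Phi(\xi,t):=E(\xi,t)E(\xi,0)^{-1}.
\]
Then $\Phi(\xi,0)=I$, and $\Phi(\lambda\xi,t)=\Phi(\xi,\lambda t)$ for $\lambda>0$.

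For $1/2\leq|\xi|\leq2$, the zeros of $\det\Lambda(\xi,\cdot)$ lie in a fixed compact subset of $\C\setminus\R$. By Cauchy's theorem, the line $\R$ in the definition of $E$ may be replaced by a fixed closed contour in $\{\operatorname{Im}\tau\geq c\}$, for some $c>0$. For such $\xi$ and for $t\geq0$, it follows that $\Phi$ is smooth, that each of its derivatives is $O(e^{-ct})$, and that $\Lambda(\xi,-i\partial_t)\Phi=0$. By homogeneity, this equation and the bounds $|\partial_t^j\Phi|\leq C_j|\xi|^je^{-ct|\xi|}$ hold for all $\xi\neq0$. Therefore
\[
K(x',t):=(2\pi)^{1-n}\int_{\Rb}e^{ix'\cdot\xi}\,\Phi(\xi,t)\,d\xi
\]
is smooth in $\Rp$ and satisfies $LK=0$. Also, $P:=K(\cdot,1)$ is bounded and $K(x',t)=t^{1-n}P(x'/t)$.

For $|\xi|=1$ and every multi-index $\alpha$, the mean value theorem in $t$ gives $|\partial_\xi^\alpha(\Phi(\xi,t)-I)|\leq C_\alpha t$. By homogeneity, $\mu(\xi):=\Phi(\xi,1)-I$ satisfies $|\partial^\alpha\mu(\xi)|\leq C_\alpha|\xi|^{1-|\alpha|}$. Split $\mu$ by a smooth dyadic partition of unity. Integration by parts bounds the inverse Fourier transform of the piece supported where $|\xi|\approx2^j$ by $C2^{jn}(1+2^j|x'|)^{-n-1}$. Since $P$ agrees with the inverse Fourier transform of $\mu$ away from the origin, summing over $j\in\mathbb{Z}$ gives $|P(x')|\leq C|x'|^{-n}$. As $P$ is bounded, the first property in \eqref{kernel} follows, and then $\int P=\lim_{\xi\to0}\Phi(\xi,1)=I$.

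The proof of Theorem~\ref{main} applies to any kernel satisfying \eqref{kernel}. Part (a), with $\omega(t)=t^{1/2}$ and $f\in\mathscr{C}^\infty_c(\Rb,\C^M)$, therefore shows that there is only one such kernel, so $P=P^L$.

\end{document}
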